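# Position from minimal entanglement growth: uniqueness, stability and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piazza conjectured that the localized subsystems of an interacting fermionic theory are the ones that become entangled most slowly, and checked that the sites of a Heisenberg chain attain the minimum for two-particle states. We determine the global minimizers over all time-dependent, number-conserving Bogoliubov transformations, averaging over the factorized initial states. The minimizers are the same at every non-trivial particle number. For arbitrary density–density interactions we classify them exactly; they single out the sites of the Heisenberg chain and of the Hubbard model in any dimension. This persists when any two-body interaction is added, up to a strength independent of the size of the system. If the added interaction is local, every minimizer is exponentially localized. A restriction on the interaction is necessary: we construct finite-range chains in which every minimizer spreads a finite fraction of its subsystems over macroscopic distances.

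## 1. INTRODUCTION

Space usually enters a quantum theory before the dynamics does, as a label on the degrees of freedom. A Hilbert space, however, can be given many tensor product structures (TPSs) [1]. A theory that aims to derive space therefore needs a rule for choosing among them.

Piazza [2] proposed such a rule: choose the TPS in which factorized states become entangled most slowly. For a Heisenberg chain with two particles, he found that the second time derivative of the entanglement vanishes in the position basis. He left open whether other bases do equally well, and did not treat interacting states with more particles, higher dimensions or generic interactions.

Related rules have since been studied under the name of quantum mereology. Carroll and Singh [3] combined slow entanglement growth with predictability in order to separate a system from its environment. Zanardi, Dallas, Andreadakis and Lloyd [4] expressed a short-time scrambling rate as a Hilbert–Schmidt distance, to be minimized over subalgebras. Tegmark [5] and Cao et al. [6] showed that minimizing the interaction over unrestricted TPSs leads to the energy eigenbasis. Cotler, Penington and Ranard [7] asked instead that the Hamiltonian be local; their generic uniqueness theorem is conditional on an example, which they supplied numerically for a ten-spin chain. To our knowledge, no earlier work proves that minimal entanglement growth forces spatial localization in an extended interacting system, or shows that it can fail to do so in Piazza's setting.

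The purpose of this paper is to prove both, the first for a large class of interactions and the second outside it. The minimization that arises is a relative of orbital localization [8], particularly of the criterion of Paul and Kotliar [9], who maximize the squared on-site interactions and test the idea on a toy model. It is also close to approximate joint diagonalization, for which there are first-order perturbation formulas [10] and perturbation bounds [11]; see [12] for orthogonally decomposable tensors. The new requirement here is to control every mode of every *global* minimizer under a perturbation whose total size grows with the system.

In Sec. 2 we reduce the problem to a functional of the interaction alone. In Sec. 3 we minimize it exactly for density–density interactions. The core of the paper is Sec. 4, which proves stability and exponential localization. The counterexample is built in Sec. 5, and Sec. 6 discusses the resulting geometry.

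## 2. ENTANGLEMENT GROWTH: THE SETTING

### 2.1 The model and its parties

As in [2], take $N\ge4$ fermionic modes $e_x$ and

$$H=\sum_{x,y}T_{xy}\,c_x^\dagger c_y+\frac14\sum_{x,y,x',y'}W_{xy,x'y'}\,c_x^\dagger c_y^\dagger c_{y'}c_{x'} .\tag{1}$$

The Hermitian matrix $T$ is arbitrary throughout. The kernel $W$ is a Hermitian operator on the two-particle space, with $W_{xy,x'y'}=\langle e_x\wedge e_y|W|e_{x'}\wedge e_{y'}\rangle$.

For a matrix $X$ we put $\hat X=\sum X_{xy}c_x^\dagger c_y$. We write $E_{xy}=|e_x\rangle\langle e_y|$, $P_f=|f\rangle\langle f|$, $n_f=\hat P_f$ and $n_x=n_{e_x}$. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. Expressions involving $W$ are evaluated on the two-particle space.

A *frame* is an orthonormal basis $(f_a)$ of $\mathbb C^N$, or equivalently the unitary matrix $U$ with these columns. It defines a TPS whose two-level *parties* are the modes $f_a$. Frames may depend smoothly on time, with $i\dot f_a(0)=Kf_a(0)$ for a Hermitian $K$. Ref. [2] fixes $K=T$ by an ansatz, whereas we leave $K$ free.

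### 2.2 The quantity to be minimized

The factorized states with $M$ particles are the occupation states $|I\rangle$ of the frame, where $I$ is a set of $M$ parties. Starting from one of them, the linear entropy of party $a$ is $S_a(t)=2p(1-p)$, with $p=\langle n_{f_a(t)}\rangle_t$. Both $S_a$ and $\dot S_a$ vanish at $t=0$, so we follow [2] in measuring growth by $\ddot S_a(0)\ge0$.

One initial state cannot determine a frame, since its empty modes can be rotated without changing it. We therefore use all of them:

$$\mathcal S_M(U,K)=\binom NM^{-1}\sum_{|I|=M}\sum_a\ddot S_a(0).$$

This vanishes exactly when Piazza's quantity vanishes for every party and every initial state. We study his proposal in the following form.

> (I) *Locality conjecture:* For a theory with local interactions, the frames that minimize $\mathcal S_M$ consist of localized modes.

### 2.3 Eliminating the motion and the particle number

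The contraction of $W$ is $r_{xx'}=\sum_yW_{xy,x'y}$, and it satisfies $\operatorname{tr}(\hat XW)=\operatorname{tr}(Xr)$. The contraction of $\hat b$ is $(N-2)b+\operatorname{tr}b$. Hence

$$W=W^\circ+\hat b,\qquad b=\frac1{N-2}\Big(r-\frac{\operatorname{tr}r}{2N-2}\Big),\tag{2}$$

where $W^\circ$ has zero contraction. The splitting commutes with every invertible change of one-particle basis. It is the unitary decomposition of nuclear spectroscopy, and the counting identity (5) below is a case of the trace propagation formulas of that subject [13].

> (II) *Reduction theorem:* Let $2\le M\le N-2$ and $B=T+(M-1)b-K$. Then
> $$\mathcal S_M=\frac{8M(N-M)}{N(N-1)}\sum_{a\ne a'}|\langle f_a,Bf_{a'}\rangle|^2+4\,\frac{\binom{N-4}{M-2}}{\binom NM}\,\mathcal E(U),\tag{3}$$
> where
> $$\mathcal E(U)=\sum_a\big\|[n_{f_a},W^\circ]\big\|_2^2.\tag{4}$$

To prove this, pass to the moving frame, where the state is $|I\rangle-itH'|I\rangle+O(t^2)$ with $H'=H-\hat K$. The probability that party $a$ has changed its occupation is $t^2\|[n_{f_a},H']|I\rangle\|^2+O(t^3)$. Thus $\ddot S_a(0)=4\|[n_{f_a},H']|I\rangle\|^2$, and the sum over $I$ is a Hilbert–Schmidt norm on the $M$-particle space.

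On that space the two-body operator with kernel $\hat b$ equals $(M-1)\hat b$. Therefore $[n_{f_a},H']$ has one-body part $X=[P_{f_a},B]$ and two-body kernel $Y=[n_{f_a},W^\circ]$. Both have zero diagonal in the frame, and $Y$ has zero contraction.

Each entry of $Y$ that moves two particles occurs $\binom{N-4}{M-2}$ times. An entry that moves one particle from $j$ to $i$ equals $\pm(X_{ij}+\sum_{l\in\Sigma}Y_{il,jl})$, where $\Sigma$ is the set of $M-1$ spectators. Since $\sum_lY_{il,jl}=0$, summing its squared modulus over $\Sigma$ gives

$$\binom{N-2}{M-1}|X_{ij}|^2+\left[\binom{N-3}{M-2}-\binom{N-4}{M-3}\right]\sum_l|Y_{il,jl}|^2 .$$

The bracket equals $\binom{N-4}{M-2}$. The squared norm on the $M$-particle space is therefore

$$\binom{N-2}{M-1}\|X\|_2^2+\binom{N-4}{M-2}\|Y\|_2^2 ,\tag{5}$$

and summing over $a$ gives (3). ∎

The choice $K=T+(M-1)b$ removes the first term of (3). When $b$ is a multiple of the identity, this justifies the ansatz of [2]. What remains depends on neither $T$ nor $M$, so from now on a *minimizer* is a global minimizer of $\mathcal E$.

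## 3. RECOVERING THE SITES

### 3.1 Density–density interactions

Let the interaction be $\sum_{x<y}w_{xy}n_xn_y$, with $w$ real and symmetric and $w_{xx}=0$. Then $W^\circ$ has the same form, with couplings $w^\circ_{xy}=w_{xy}-b_{xx}-b_{yy}$ for $x\neq y$, whose row sums vanish. Define

$$D_{xy}=\sum_{z\ne x,y}(w^\circ_{xz}-w^\circ_{yz})^2 .$$

Call $x$ and $y$ *twins* if $D_{xy}=0$. This says that $w_{xz}-w_{yz}$ is independent of $z\ne x,y$, or equivalently that exchanging $x$ and $y$ preserves $w^\circ$. It is thus an equivalence relation, and we call its classes *sites*. For modes in different sites, $D_{xy}$ depends only on the two sites.

There is a single site precisely when $W^\circ=0$. In that case every frame is a minimizer, which extends the null result of [2] for free theories. Otherwise let $\delta>0$ be the smallest value of $D_{xy}$ between different sites.

Let $\Pi_s$ be the projector on the modes of site $s$. A *site frame* is one in which every party lies within a single site.

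> (III) *Recovery theorem:* For every frame,
> $$\mathcal E(U)=\sum_a\sum_{x\ne y}D_{xy}|f_a(x)|^2|f_a(y)|^2\ \ge\ \delta\sum_a\Big(1-\sum_s\|\Pi_sf_a\|^4\Big).\tag{6}$$
> The minimizers are exactly the site frames. If there are no twins, the minimizer is unique up to phases and labels.

Indeed, for $x\ne y$,

$$[\hat E_{xy},W^\circ]\,e_y\wedge e_z=(w^\circ_{yz}-w^\circ_{xz})\,e_x\wedge e_z\qquad(z\ne x,y),\tag{7}$$

and the commutator annihilates the other basis vectors. Different pairs $(x,y)$ occupy different matrix entries, and $\hat E_{xx}$ commutes with $W^\circ$. Hence

$$\|[\hat X,W^\circ]\|_2^2=\sum_{x\ne y}D_{xy}|X_{xy}|^2 .\tag{8}$$

Taking $X=P_{f_a}$ gives (6). ∎

The constant $\delta$ is optimal: rotating two modes with $D_{xy}=\delta$ into each other gives equality.

### 3.2 Examples: the Heisenberg chain and its relatives

Suppose that $w_{xy}=J\ne0$ on the edges of a regular graph and is zero elsewhere. Then $D_{xy}/J^2$ counts the other vertices adjacent to exactly one of $x$ and $y$.

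(*i*) The kernel used in [2] is the Fourier transform of this interaction on a ring. For $N\ge5$ we find $D_{xy}=2J^2$ at distances one and two, and $4J^2$ otherwise. Position is therefore the unique minimizer for all $2\le M\le N-2$, which answers the question left open there. For $N=4$, opposite vertices are twins and the minimum is degenerate.

(*ii*) On a periodic cubic lattice of dimension $d\ge2$ and side at least five, there are no twins and $\delta=(4d-4)J^2$. Position is again the unique minimizer.

(*iii*) For the Hubbard interaction $J\sum_in_{i\uparrow}n_{i\downarrow}$ on any lattice, the sites are the pairs $\{i\uparrow,i\downarrow\}$ and $\delta=2J^2$. The criterion separates position from spin, leaving one free $U(2)$ rotation at each point.

## 4. BEYOND THE SOLVABLE MODELS

### 4.1 Stability

A generic kernel is diagonal in no frame, and the minimum of $\mathcal E$ is then typically of order $N$. A bound on this total would still allow many parties to be completely delocalized. We need a statement about each party.

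For any kernel, Hermitian or not, let $\|W\|_*$ be the largest Euclidean norm of a three-index array obtained by contracting one index of $W$ with a unit vector. Equivalently,

$$\|W\|_*^2=2\max_{\|f\|=1}\max\{\|Wn_f\|_2^2,\|n_fW\|_2^2\}.$$

This norm does not depend on the frame and measures the coupling felt by a single mode. For Hermitian $W$, the Schur test gives

$$\|W\|_*\le g(W):=\max_x\sum_{y,x',y'}|W_{xy,x'y'}|,\tag{9}$$

so it stays bounded as $N\to\infty$ for local interactions.

> (IV) *Stability theorem:* Let $W_0$ be a density–density kernel with $\max_x\sum_y|w_{xy}|\le1$ and at least two sites, each containing at most $k$ modes. There are $\varepsilon_0,C>0$, depending only on $\delta$ and $k$, such that the following holds for $W=W_0+W_1$ whenever $W_1$ is Hermitian and $\|W_1\|_*\le\varepsilon\le\varepsilon_0$.
>
> (a) Every minimizer $U$ satisfies $\|U-R\|\le C\varepsilon$ for some site frame $R$.
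>
> (b) If $k=1$, the minimizer $U_*=(f_x^*)$ is unique up to phases and labels, and every frame obeys
> $$\mathcal E(U)\ge\mathcal E(U_*)+\frac\delta4\sum_a\Big(1-\max_x|\langle f^*_x,f_a\rangle|^2\Big).$$
>
> (c) Let $d$ be a metric on the sites, extended to modes through their sites, and suppose that
> $$\max_x\sum_{y,x',y'}|(W_1)_{xy,x'y'}|\,e^{2\operatorname{diam}\{x,y,x',y'\}}\le\varepsilon .$$
> Then every party $f_a$ of every minimizer has a site $s$ such that
> $$\sum_{x\notin s}e^{2d(x,s)}|f_a(x)|^2\le C\varepsilon^2.$$

The bound on $w$ only fixes the unit of energy. No translation invariance is assumed, and (a) and (b) even allow all-to-all perturbations. For the models of Sec. 3.2, $\delta$ and $k$ do not depend on $N$, so neither does the threshold.

The proof associates to an arbitrary frame a nearly local one, and shows that the latter does at least as well. Below, $C$ denotes varying constants that depend only on $\delta$ and $k$, and $\varepsilon>0$ is small in terms of them. Blocks of matrices refer to the sites.

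### 4.2 Estimates uniform in the size

(*i*) Letting a matrix $X$ act on one index of $W$ multiplies $\|W\|_*$ by at most $\|X\|$. It also produces an array of Euclidean norm at most $\|X\|_2\|W\|_*$. Since $\|W\|_2$ is half the Euclidean norm of its array,

$$\|[\hat X,W]\|_*\le4\|X\|\,\|W\|_*,\qquad\|[\hat X,W]\|_2\le2\|X\|_2\|W\|_* .\tag{10}$$

Cauchy–Schwarz gives $\|r\|\le\sqrt{(N-1)/2}\,\|W\|_*$. Also $\|\hat b\|_*\le2\sqrt{2(N-1)}\,\|b\|$. By (2),

$$\|W^\circ\|_*\le\Big(1+\frac{3N-2}{N-2}\Big)\|W\|_*\le6\|W\|_* .\tag{11}$$

Equation (2) likewise gives $\sum_y|w^\circ_{xy}|\le6$. For the rest of this section, $W_0$, $W_1$ and $w$ stand for their contraction-free parts, so that $\|W_0\|_*\le C$ and $\|W_1\|_*\le6\varepsilon$.

(*ii*) For two kernels $V,V'$ define the matrices

$$\Lambda(V,V')_{yx}=\operatorname{tr}\big([\hat E_{xy},V][V',n_x]\big),\qquad G(V,V')_{yx}=\operatorname{tr}\big([\hat E_{xy},V][V',n_x-n_y]\big).$$

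Both vanish when $V'=W_0$. For Hermitian $V=V'$ one has $G=\Lambda-\Lambda^\dagger$. We claim that

$$\|\Lambda(V,V')\|\le4\|V\|_*\|V'\|_*,\qquad\|G(V,V')\|\le8\|V\|_*\|V'\|_* .\tag{12}$$

For unit vectors $u,v$, the number $\langle v,\Lambda u\rangle$ is a sum of sixteen terms, each with a factor $\pm\frac14$. In each term $V$ and $V'$ are contracted along their four indices. The matrix $|e_x\rangle\langle v|$ is inserted on one contraction and $E_{xx}$ on one, and the result is summed over $x$ with weights $u_x$.

If both insertions lie on the same contraction, the sum over $x$ yields $|u\rangle\langle v|$ or $\operatorname{diag}(u_x\bar v_x)$. These have trace norm at most one, so the term is at most $\|V\|_*\|V'\|_*$.

If they lie on different contractions, we are pairing a slice $(x,x,\cdot,\cdot)$ of one kernel with a slice $(v,x,\cdot,\cdot)$ of the other. The first slice has norm at most the $*$-norm of its kernel. The squared norms of the second sum over $x$ to at most the squared $*$-norm of the other kernel. Cauchy–Schwarz in $x$ gives the same bound as before.

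The part of $G$ containing $n_y$ is treated identically, with the roles of $u$ and $v$ exchanged. This proves (12).

(*iii*) Let $m_{xy}=1/D_{xy}$ for modes in different sites, and $m_{xy}=0$ otherwise. The entrywise product with $m$ obeys

$$\|m\circ X\|\le C\|X\| .\tag{13}$$

We use Schur's bound: if $m_{xy}=\langle\alpha_x,\beta_y\rangle$, then $\|m\circ X\|\le\max_x\|\alpha_x\|\max_y\|\beta_y\|\,\|X\|$. It suffices to write $m$ as a bounded number of such terms on one representative of each site.

Put $\sigma_x=\sum_zw_{xz}^2$. For distinct representatives,

$$D_{xy}=\sigma_x+\sigma_y-t_{xy},\qquad t_{xy}=2(w^2)_{xy}+2w_{xy}^2,\qquad\sum_y|t_{xy}|\le C .$$

Since $\delta\le D_{xy}\le2(\sigma_x+\sigma_y)$, at most one representative has $\sigma_x<\delta/4$. Its row and its column each contribute at most $1/\delta$ to the constant in (13).

On the other representatives, $(\sigma_x+\sigma_y)^{-1}=\int_0^\infty e^{-\xi\sigma_x}e^{-\xi\sigma_y}d\xi$ is a Gram matrix of vectors of squared norm at most $2/\delta$. The difference between $m$ and this matrix is $-1/(2\sigma_x)$ on the diagonal and $t_{xy}/[D_{xy}(\sigma_x+\sigma_y)]$ elsewhere. Its rows have bounded norm, so we take them as the $\alpha_x$, with $\beta_y=e_y$. This proves (13).

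(*iv*) Let $W_1'$ be any kernel with $\|W_1'\|_*\le6\varepsilon$, and $A$ any matrix with $\|A\|\le1$. Neither is required to have a symmetry under the adjoint. Set

$$V=e^{-\hat A}(W_0+W_1')e^{\hat A}=W_0+Z,\qquad G_A=G(V,V).$$

Expanding the exponentials and using (10),

$$\|Z\|_*\le C(\varepsilon+\|A\|),\qquad\|Z-[W_0,\hat A]\|_*\le C(\varepsilon+\|A\|^2).\tag{14}$$

Now $G_A=G(W_0,Z)+G(Z,Z)$, and (7) gives $G(W_0,[W_0,\hat A])=2D\circ A$. Let $A_{\rm off}$ denote $A$ with its diagonal blocks removed. Equations (12)–(14) yield a constant $C_1$, depending only on $\delta$, such that

$$\big\|A_{\rm off}-\tfrac12\,m\circ G_A\big\|\le C_1(\varepsilon+\|A\|^2).\tag{15}$$

We fix $\rho=2C_1\varepsilon$.

### 4.3 A competitor for every frame

Let $U$ be any frame and put $\tau=1/(32k)$. Call a party *sharp at $s$* if its weight outside $s$ is less than $\tau$. The weights of all parties on $s$ add up to $|s|$, so at most $|s|$ parties are sharp there. Call $s$ *full* if exactly $|s|$ are.

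Label the sharp parties of each full site by the modes of that site, and distribute the remaining labels arbitrarily. By polar decomposition there is a block-diagonal unitary $R$ such that $O_0=R^\dagger U$ has a positive block $(O_0)_{ss}$ at each full site.

For any unitary $O$ whose block $O_{ss}$ is positive semidefinite,

$$\|(O-1)\Pi_s\|_2^2=2\operatorname{tr}(1-O_{ss})\le2\operatorname{tr}(1-O_{ss}^2)=2\sum_{x\in s}\big(1-\|\Pi_sOe_x\|^2\big).\tag{16}$$

In particular $\|(O_0-1)\Pi_s\|\le\sqrt{2k\tau}=1/4$ at full sites.

By (8), $R$ leaves $W_0$ invariant. The kernel in the frame $U_*=Re^A$, for anti-Hermitian $A$, is therefore the $V$ of Sec. 4.2, with $W_1'$ the rotated $W_1$. We look for $A$ with $\|A\|\le\rho$ such that:

- (α) $G_A$ is block diagonal;
- (β) $O=U_*^\dagger U=e^{-A}O_0$ has $O_{ss}\ge0$ at every full site.

Consider the following continuous map on the ball of anti-Hermitian $A$ with $\|A\|\le\rho$. The new off-diagonal part is $A_{\rm off}-\frac12m\circ G_A$. The new diagonal block is $A_{ss}+\frac12(O_{ss}-O_{ss}^\dagger)$ at full sites, and zero at the others.

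From

$$O=O_0-A-A(O_0-1)+(e^{-A}-1+A)O_0$$

we see that the new diagonal blocks have norm at most $\rho/4+\rho^2$. By (15), the image has norm at most $3\rho/4+(1+C_1)\rho^2\le\rho$. Brouwer's theorem thus provides a fixed point.

At the fixed point (α) holds. At full sites $O_{ss}$ is Hermitian and within $1/4+\rho<1$ of the identity, which gives (β).

### 4.4 The global comparison

Suppose that $\|A\|\le\rho$ and that (α) and (β) hold. We work in the frame $U_*$, where the kernel is $V=W_0+Z$ with $\|Z\|_*\le C\varepsilon$. The parties of $U$ are now the columns $o_x=e_x+\eta_x$ of $O=1+\eta$. Put

$$\lambda_x=1-\max_s\|\Pi_so_x\|^2,$$

and let $\nu$ be the number of modes in sites that are not full. We first show that

$$\|\eta\|_2^2+\nu\le C\sum_x\lambda_x .\tag{17}$$

A party that is sharp nowhere has $\lambda_x\ge(\sqrt\tau-\rho)^2\ge\tau/4$. The number of such parties is the total deficit of sharp parties over all sites, so it is at least the number of non-full sites. Hence $\nu\le(4k/\tau)\sum_x\lambda_x$.

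The columns labelled by non-full sites contribute at most $4\nu$ to $\|\eta\|_2^2$. At a full site $s$, each $o_x$ with $x\in s$ still has most of its weight on $s$. By (16), these columns contribute at most $2\sum_{x\in s}\lambda_x$. This proves (17).

Next let $Y_x=P_{o_x}-E_{xx}$, so that $\|Y_x\|_2^2\le2\|\eta_x\|^2$. Define Hermitian matrices $F_x$ by $\operatorname{tr}(XF_x)=\operatorname{tr}([\hat X,V][V,n_x])$. Then $F_xe_x=\Lambda e_x$, where $\Lambda=\Lambda(V,V)=\Lambda(V,Z)$. By (10) and (12), both $\|F_x\|$ and $\|\Lambda\|$ are at most $C\varepsilon$.

Expanding the squares in (4) gives the exact identity

$$\mathcal E(U)-\mathcal E(U_*)=4\operatorname{Re}\operatorname{tr}(\eta^\dagger\Lambda)+2\sum_x\langle\eta_x,F_x\eta_x\rangle+\sum_x\|[\hat Y_x,V]\|_2^2 .\tag{18}$$

The second term has modulus at most $C\varepsilon\|\eta\|_2^2$.

For the third, note that $[\hat Y_x,W_0]=[n_{o_x},W_0]$. By (6) and (10), this term is at least

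$$\frac12\sum_x\|[n_{o_x},W_0]\|_2^2-\sum_x\|[\hat Y_x,Z]\|_2^2\ \ge\ \frac\delta2\sum_x\lambda_x-C\varepsilon^2\|\eta\|_2^2 .$$

The first term appears to be linear in $\eta$, and this is where (α) and (β) are needed. Write $\Lambda=\Lambda_h+\frac12G_A$ with $\Lambda_h$ Hermitian. Unitarity gives $\eta+\eta^\dagger=-\eta^\dagger\eta$, so

$$|\operatorname{Re}\operatorname{tr}(\eta^\dagger\Lambda_h)|=\tfrac12|\operatorname{tr}(\eta^\dagger\eta\,\Lambda_h)|\le C\varepsilon\|\eta\|_2^2 .$$

The matrix $G_A$ is anti-Hermitian and block diagonal, while $\eta_{ss}$ is Hermitian at full sites. Only non-full sites therefore contribute to $\operatorname{Re}\operatorname{tr}(\eta^\dagger G_A)$, and they give at most $C\varepsilon\nu$.

Collecting these bounds and using (17),

$$\mathcal E(U)-\mathcal E(U_*)\ge\Big(\frac\delta2-C\varepsilon\Big)\sum_x\lambda_x\ge\frac\delta4\sum_x\lambda_x .\tag{19}$$

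If $U$ is a minimizer, (19) forces every $\lambda_x$ to vanish, and (17) gives $\eta=0$. Thus $U=Re^A$ with $\|A\|\le\rho$, and (α) holds. This proves (a).

If $k=1$, fix one minimizer as $U_*$. Any other frame, labelled as in Sec. 4.3, satisfies (β) after a choice of phases. Then (19) is the inequality in (b), and uniqueness follows.

### 4.5 The tails

For (c) we adapt the conjugation method of Combes and Thomas [14]. Let $U=Re^A$ be a minimizer and fix a site $s$. For $0\le t\le1$, let $\Theta_t$ be the diagonal matrix with entries $e^{t\,d(x,s)}$. It is constant on sites, so it commutes with $R$, and conjugation by it leaves $W_0$ unchanged.

Conjugation by $\Theta_t$ multiplies an entry of the original perturbation by at most $e^{2\operatorname{diam}\{x,y,x',y'\}}$. The hypothesis of (c), the Schur test and (11) show that the conjugated $W_1'$ has $*$-norm at most $6\varepsilon$.

Put $A_t=\Theta_tA\Theta_t^{-1}$. Conjugating both $W_1'$ and $A$ replaces $G_A$ by $\Theta_tG_A\Theta_t^{-1}$, which is still block diagonal. The diagonal blocks of $A_t$ are those of $A$. As long as $\|A_t\|\le1$, (15) therefore gives

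$$\|A_t\|\le\rho+C_1(\varepsilon+\|A_t\|^2)=\tfrac32\rho+C_1\|A_t\|^2 .$$

For $\rho<1/(8C_1)$ this excludes the value $\|A_t\|=2\rho$. Since $\|A_0\|\le\rho$, continuity implies $\|A_1\|<2\rho$.

For a label $a\in s$ we have $\Theta_1^{-1}e_a=e_a$, and hence

$$\|\Theta_1(f_a-Re_a)\|=\|(e^{A_1}-1)e_a\|\le4\rho .$$

As $Re_a$ is supported on $s$, this proves (c). ∎

## 5. WHERE THE CONJECTURE FAILS

One might hope that locality of $W$ alone suffices in (IV). It does not.

> (V) *Counterexample:* There are constants $\varepsilon_1,\gamma>0$ and, for arbitrarily large $N$, kernels $W$ on a chain of $N$ modes, of bounded range and strength, with the following property. For every Hermitian $W_1$ with $\|W_1\|_*\le\varepsilon_1$, every minimizer for $W+W_1$ has at least $\gamma N$ parties that carry weight at least $\gamma$ on each side of a fixed interval of $\lfloor\gamma N\rfloor$ consecutive modes.

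The failure thus occurs on an open set of interactions. A weak Heisenberg coupling along the chain, and hopping of any strength, can be included. The idea is that of a Naimark dilation: one part of the chain prefers an overcomplete family of modes, and makes it orthonormal by borrowing modes from another part.

### 5.1 A second form of the functional

Let $Q(f)=\|n_fWn_f\|_2^2$. We have

$$\|[n_f,W]\|_2^2=2\operatorname{tr}(n_fW^2)-2Q(f),$$

and $\sum_an_{f_a}=2$ on two particles. The splitting (2) is orthogonal, and $\|\hat X\|_2^2=(N-2)\|X\|_2^2$ for traceless $X$. It follows that

$$\mathcal E(U)=4\|W\|_2^2-2\sum_aQ(f_a)-\frac1{N-2}\sum_a\|[P_{f_a},r]\|_2^2 .\tag{20}$$

### 5.2 The chain

Take $q$ cells, each with $L$ points and two spin states per point, so that $N=2Lq$. In each cell, single out the two modes that are constant across its points. Let $\Pi$ project on the orthogonal complement of these $2q$ modes, and set

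$$W=(\Pi\otimes\Pi)\,W_{\rm Hub}\,(\Pi\otimes\Pi),$$

where $W_{\rm Hub}$ is the Hubbard kernel with unit coupling. Then $\|W\|_*\le\sqrt2$.

To form the chain, list an orthonormal basis of the range of $\Pi$ cell by cell, and put the $2q$ constant modes at the right end. On this chain $W$ has range less than $2L$.

Let $\psi_i\in\mathbb C^2$ be the component of $\Pi f$ at point $i$, and let $p_i=\|\psi_i\|^2$. The matrix $\langle f\wedge e_y|W|f\wedge e_{y'}\rangle$ equals $\Pi Y\Pi$, where $Y$ has the blocks $Y_i=p_i-|\psi_i\rangle\langle\psi_i|$ and $\|Y_i\|_2=p_i$. Expanding the projectors gives

$$Q(f)=\Big(1-\frac2L\Big)\sum_ip_i^2+\sum_{\rm cells}\Big\|\frac1L\sum_{i\in\rm cell}Y_i\Big\|_2^2 .\tag{21}$$

The last term lies between $0$ and $L^{-2}$. Summing the same matrix over a basis of vectors $f$ gives $r=(1-1/L)\Pi$.

In the frame $U_{\rm Hub}$ of the original points,

$$\sum_{a,i}p_{ai}^2\ge2Lq(1-1/L)^4\ge(2L-8)q .\tag{22}$$

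### 5.3 Frames that respect the chain do worse

Call a frame *split* if each party lies in the range or in the kernel of $\Pi$. For its $(2L-2)q$ parties in the range, put $\ell_a=1-\sum_ip_{ai}^2$. We claim that

$$\sum_a\ell_a\ge(7-o(1))\,q ,\tag{23}$$

where $o(1)$ refers to $L\to\infty$, uniformly in $q$ and in the frame.

We may assume $\sum_a\ell_a\le7q$. Let $h_a=\max_ip_{ai}$, and call a party *good* if $h_a\ge0.9$. Since $\ell_a\ge1-h_a$, at most $70q$ of these parties are not good.

Each point hosts at most two good parties. Write the number hosted by a cell as $2L-j$. The values of $j$ add up to at most $72q$, so all but $72q/\sqrt L$ cells have $j\le\sqrt L$.

Fix such a cell. Let $v_a$ be the normalized restriction of a good party to its point, and let $\Gamma$ be the matrix with these $\kappa=2L-j$ columns. Then $\|\Gamma\|^2\le2$. Two columns at the same point are independent, because two orthogonal unit vectors cannot both have squared overlap $0.9$ with one unit vector.

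The range of $\Gamma$ thus contains the two-dimensional space of vectors $v$ that equal a fixed spinor on the points hosting two good parties and vanish elsewhere. At most $j$ points are omitted, so $\|\Pi v\|^2\le(j/L)\|v\|^2$. Consequently $\Pi\Gamma$ has two singular values not exceeding $\sqrt2L^{-1/4}$.

The squares of all its singular values add up to $\kappa(1-1/L)$. Apply $\xi\le(1+\xi^2)/2$ to the other $\kappa-2$ of them. Since the $f_a$ are orthonormal, the trace norm gives

$$\sum_a\sqrt{h_a}=\sum_a\langle f_a,\Pi v_a\rangle\le\|\Pi\Gamma\|_1\le2\sqrt2L^{-1/4}+\kappa-1-\frac\kappa{2L}=\kappa-2+o(1),$$

where the sums run over the good parties of the cell.

For a good party, $\ell_a\ge2h_a(1-h_a)\ge3.5\,(1-\sqrt{h_a})$. Each such cell therefore contributes at least $7-o(1)$, and (23) follows.

A split frame thus has $\sum_{a,i}p_{ai}^2\le(2L-9+o(1))q$, and the last term of (20) vanishes for it. Comparing with (22) through (20) and (21), we can fix $L$ so large that, for every $q$,

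$$\mathcal E(U_{\rm split})\ge\mathcal E(U_{\rm Hub})+q .\tag{24}$$

### 5.4 From the gap to delocalization

For an arbitrary frame $U$, let $\pi_a=\|\Pi f_a\|^2$ and $\mu=\sum_a\pi_a(1-\pi_a)$. The projector on the parties with $\pi_a>1/2$ differs from $\Pi$ by at most $2\mu$ in squared Hilbert–Schmidt norm. Its rank therefore differs from that of $\Pi$ by at most $2\mu$. Adding or removing that many parties gives a projector $P$ of equal rank with $\|P-\Pi\|_2^2\le4\mu$.

Rotate the range of $P$ onto that of $\Pi$ through their principal angles $\theta_j$. This unitary $\Omega$ satisfies

$$\|\Omega-1\|_2^2=4\sum_j(1-\cos\theta_j)\le4\sum_j\sin^2\theta_j=2\|P-\Pi\|_2^2\le8\mu .$$

The frame $\Omega U$ is split. By (10), (11) and Cauchy–Schwarz, $|\mathcal E(\Omega U)-\mathcal E(U)|\le C\sqrt{N\mu}$, now with an absolute constant $C$.

The same estimates show that adding $W_1$ changes $\mathcal E$ by at most $C\varepsilon_1N$ on every frame. If $U$ minimizes the perturbed functional, (24) therefore gives

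$$C\sqrt{N\mu}\ge q-2C\varepsilon_1N .$$

Since $q=N/(2L)$, a small enough $\varepsilon_1$ implies $\mu\ge4\gamma N$ for a constant $\gamma>0$.

Finally, take an interval of $\lfloor\gamma N\rfloor$ modes adjoining the boundary between the two parts of the chain. Let $\pi_a^-$ and $\pi_a^+$ be the weights of $f_a$ on its two sides. The total weight of all parties inside the interval is at most $\gamma N$, so $\sum_a\pi_a^-\pi_a^+\ge3\gamma N$. At least $\gamma N$ parties must then have $\pi_a^-\pi_a^+\ge\gamma$, which proves (V). ∎

## 6. ABOUT GEOMETRY

Ref. [2] suggested that the interaction kernel should encode the dimension of space. For the lattices (*i*) and (*ii*) of Sec. 3.2 this can now be made exact. In the unique minimizing frame, $W^\circ$ is diagonal. On a graph of degree $z$, its entries are $J(1-z/(N-1))$ on edges and $-Jz/(N-1)$ on the other pairs. When $z<(N-1)/2$, the edges are the entries of larger modulus. The graph, its distances and its dimension are therefore determined by the kernel, in whatever basis it is presented.

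The same work speculated that the selected TPS might vary with the matter content, in a way reminiscent of gravity. By (II), no such dependence arises from the particle number once all factorized states are weighted equally. It would have to come from a non-uniform choice of states, from later times, or from interactions of three or more particles, none of which we have treated.

We have kept the restriction of [2] to Bogoliubov frames. Some restriction is unavoidable, since an eigenbasis of $H$ can always be declared to be an occupation basis. We have also not optimized the threshold in (IV).

Within this setting, the conjecture holds uniformly in the size of the system near the density–density interactions covered by (IV), and is false for local interactions in general. The chain of Sec. 5 contains a region that interacts much more weakly than the rest. Whether the conjecture holds for all translation-invariant finite-range interactions with $W^\circ\ne0$ is not decided by our results.

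## REFERENCES

[1] P. Zanardi, "Virtual quantum subsystems," Phys. Rev. Lett. **87**, 077901 (2001); "Quantum entanglement in fermionic lattices," quant-ph/0104114.

[2] F. Piazza, "Glimmers of a pre-geometric perspective," hep-th/0506124.

[3] S. M. Carroll and A. Singh, "Quantum mereology: factorizing Hilbert space into subsystems with quasiclassical dynamics," Phys. Rev. A **103**, 022213 (2021).

[4] P. Zanardi, E. Dallas, F. Andreadakis and S. Lloyd, "Operational quantum mereology and minimal scrambling," arXiv:2212.14340.

[5] M. Tegmark, "Consciousness as a state of matter," Chaos, Solitons & Fractals **76**, 238 (2015).

[6] C. Cao, O. Friedrich, M. Girard, N. Loizeau and A. Singh, "Wave packets from the spectrum," arXiv:2606.10004.

[7] J. S. Cotler, G. R. Penington and D. H. Ranard, "Locality from the spectrum," arXiv:1702.06142.

[8] C. Edmiston and K. Ruedenberg, "Localized atomic and molecular orbitals," Rev. Mod. Phys. **35**, 457 (1963).

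[9] I. Paul and G. Kotliar, "Construction of localized basis for dynamical mean field theory," cond-mat/0501539.

[10] J.-F. Cardoso, "Perturbation of joint diagonalizers," technical report, Télécom Paris (1994).

[11] Y. Cai and R.-C. Li, "Perturbation analysis for matrix joint block diagonalization," arXiv:1703.00591.

[12] A. Auddy and M. Yuan, "Perturbation bounds for (nearly) orthogonally decomposable tensors," arXiv:2007.09024.

[13] F. S. Chang, J. B. French and T. H. Thio, Ann. Phys. **66**, 137 (1971); see also M. Vyas, arXiv:1710.08333, Appendix A.

[14] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
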